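\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tmix}{t^{\omega}_{\mathrm{mix}}}

\begin{document}

\title{A short proof of the cutoff and mixing time theorems\\ for transient random walks in random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small {\bf Abstract: }
Gantert and Kochler proved that the lazy random walk on $\{0,\dots,n\}$ in a transient i.i.d.\ environment has a cutoff if the exponent $\kappa$ of the environment is larger than $1$, and has none if $\kappa<1$. They also found the growth rates of the mixing time and of the quenched expectation and variance of the hitting times. We give a short, elementary proof of all these results. The analysis of the valleys of the potential is replaced by one optional stopping inequality for the expected time to cross an edge. The non-lattice assumption and the logarithmic moment assumption of the original theorems are not needed.}
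\end{quote}
\begin{quote}{\small {\bf Key words: } Random walk in random environment, cutoff, mixing time, birth-and-death chain, optional stopping.}
\end{quote}
\begin{quote}{\small {\bf Mathematics Subject Classification: } 60K37, 60J10.}
\end{quote}

\section{Introduction and statements of the results}

Let $\omega=(\omega_x)_{x\in\Z}$ be i.i.d.\ random variables in $(0,1)$, with law $\bP$ and expectation $\bE$. Given $\omega$, the random walk in random environment (RWRE) is the Markov chain $(X_k)$ on $\Z$ which steps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. We write $P^z_\omega$ and $E^z_\omega$ for its law and expectation when it starts from $z$, and omit $z$ if $z=0$. Let
\[
T_n:=\min\{k\ge0: X_k=n\},\qquad \mathbb{E}T_1:=\bE[E_\omega T_1],\qquad \rho_x:=\frac{1-\omega_x}{\omega_x}.
\]

Replacing $\omega_0$ by $1$ and $\omega_n$ by $0$ gives an environment $\omega^n$ on $\{0,\dots,n\}$, in which the walk is reflected at both ends. The \emph{lazy RWRE} $(Y^n_k)$ stays put with probability $\frac12$, and otherwise makes a step of this reflected walk. We use $P^z_{\omega^n}$ for both chains. Let $T^Y_n$ be the hitting time of $n$ by the lazy RWRE and let $\pi_n$ be its stationary distribution. For real $t\ge0$ put
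\[
d_n(t):=\max_{0\le z\le n}\big\|P^z_{\omega^n}\big(Y^n_{\lfloor t\rfloor}\in\cdot\big)-\pi_n\big\|_{TV},
\qquad
\tmix(n):=\min\big\{k\in\N: d_n(k)\le\tfrac14\big\}.
\]
The function $d_n$ is non-increasing.

\begin{defi}
The chains $(Y^n)_{n\in\N}$ have a \emph{cutoff} with times $t_n>0$ and window size $f_n$ if $f_n=o(t_n)$ and
\[
\lim_{a\to\infty}\liminf_{n\to\infty}d_n(t_n-af_n)=1,\qquad
\lim_{a\to\infty}\limsup_{n\to\infty}d_n(t_n+af_n)=0 .
\]
\end{defi}

The following two assumptions are in force in the whole paper.

\smallskip
\noindent\textbf{Assumption 1.} $\bE\ln\rho_0<0$.

\noindent\textbf{Assumption 2.} $\bE\rho_0^\kappa=1$ for some $\kappa\in(0,\infty)$.
\smallskip

\noindent By \cite{So}, the RWRE on $\Z$ then tends to $+\infty$ almost surely, and its speed is positive exactly when $\kappa>1$. We prove the four main theorems of Gantert and Kochler \cite{GK}.

\begin{thm}\label{T:cutoff}
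If $\kappa>1$, then $\bP$-a.s.\ the lazy RWRE has a cutoff with times $2E_{\omega^n}T_n$ and window size $\sqrt{\Var_{\omega^n}T_n}$.
\end{thm}

\begin{thm}\label{T:nocutoff}
If $\kappa<1$, then $\bP$-a.s.\ the lazy RWRE has no cutoff.
\end{thm}

\begin{thm}\label{T:mix}
$\bP$-almost surely,
\[
\textnormal{(a)}\ \ \lim_{n\to\infty}\frac{\ln\tmix(n)}{\ln n}=\frac1\kappa\ \ \text{ if }\kappa\le1,
\qquad\quad
\textnormal{(b)}\ \ \lim_{n\to\infty}\frac{\tmix(n)}{n}=2\,\mathbb{E}T_1\ \ \text{ if }\kappa>1.
\]
\end{thm}

\begin{thm}\label{T:hit}
$\bP$-almost surely,
\[
\textnormal{(a)}\ \ \lim_{n\to\infty}\frac{\ln E_\omega T_n}{\ln n}=\max\Big\{\frac1\kappa,1\Big\},
\qquad\quad
\textnormal{(b)}\ \ \lim_{n\to\infty}\frac{\ln\Var_\omega T_n}{\ln n}=\max\Big\{\frac2\kappa,1\Big\}.
\]
\end{thm}

\begin{rmk}
In \cite{GK} it is also assumed that $\bE[\rho_0^\kappa\ln^+\rho_0]<\infty$ and, for Theorem~\ref{T:nocutoff}, that $\ln\rho_0$ is non-lattice (a relaxation of the latter condition is mentioned there). We use neither condition. As in \cite{GK}, the question of cutoff for $\kappa=1$ is not treated.
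\end{rmk}

The proof in \cite{GK} cuts the potential into blocks and controls their lengths, their heights, the number of high blocks and the distances between them. It draws on tail asymptotics for the maximum of a random walk and on estimates from \cite{FGP}. For Theorem~\ref{T:nocutoff} it also needs several results of Peterson and Zeitouni \cite{PZ}, among them the fact that along a subsequence a single trap dominates the hitting time.

We keep the idea of a dominant trap, but obtain it differently. Let $\mu_x$ be the expected time for the reflected walk to go from $x$ to $x+1$. Since $\mu_{x+1}\ge\rho_{x+1}\mu_x$, the process $\mu_x^s$ has an upward drift proportional to its size whenever $s>\kappa$. Stopping it at the first site $N_u$ where $\mu_x>u$ gives
\[
\bE\sum_{0\le x<N_u}\mu_x^s\ \le\ C_s\,u^s .
\]
This is Lemma~\ref{L:key}, and it is used twice. First, it implies $\bE N_u\le C_su^s$, which yields the lower bounds involving $\kappa$ in Theorems~\ref{T:mix} and~\ref{T:hit}. Second, for $\kappa<1$ we can take $s=1$. The inequality then says that the time needed to reach $N_u$ is at most of the order of the time needed to cross the next edge, and this excludes a cutoff. The upper bounds follow from the ergodic theorem. The window in Theorem~\ref{T:cutoff} comes from an inequality which holds in every environment (Lemma~\ref{L:stat}), so that no information on the traps near $n$ is required.

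General cutoff criteria for birth-and-death chains were given by Ding, Lubetzky and Peres \cite{DLP} and by Chen and Saloff-Coste \cite{CS1,CS2}. They reduce the problem to estimates on the spectral gap or on the hitting times of a median of $\pi_n$, which for the RWRE would still have to be proved. We do not use these criteria. Three standard bounds on $d_n$ suffice, and we prove them in Lemma~\ref{L:tv}. Our way of deducing a cutoff from them is that of Coquio \cite{Co}, with Lemma~\ref{L:stat} in place of an eigenvalue estimate. Lower bounds based on the deepest trap were also proved by Lacoin and Yang \cite{LY}, for the exclusion process in a uniformly elliptic environment. Apart from the transience of the RWRE, we rely only on textbook facts.

Section~\ref{S:prel} collects formulas for passage times. Section~\ref{S:env} contains the estimates on the environment. Theorem~\ref{T:hit} is proved in Section~\ref{S:hit}, and Theorems~\ref{T:cutoff}--\ref{T:mix} in Section~\ref{S:cut}.

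\section{Preliminaries}\label{S:prel}

Let $\Pi_{x,y}:=\rho_x\rho_{x+1}\cdots\rho_y$, an empty product being $1$. For $x\ge0$ let $\mu_x$ and $v_x$ be the expectation and variance of $T_{x+1}$ under $P^x_{\omega^n}$. They do not depend on $n>x$. Successive passage times are independent, so
\[
m_n:=E_{\omega^n}T_n=\sum_{x=0}^{n-1}\mu_x,\qquad f_n^2:=\Var_{\omega^n}T_n=\sum_{x=0}^{n-1}v_x .
\]
We have $\mu_0=1$ and $v_0=0$. For $x\ge1$, a passage from $x$ to $x+1$ consists of one step, followed with probability $1-\omega_x$ by independent passages from $x-1$ to $x$ and from $x$ to $x+1$. Hence
\[
\mu_x=1+(1-\omega_x)(\mu_{x-1}+\mu_x),\qquad
v_x=(1-\omega_x)(v_{x-1}+v_x)+\omega_x(1-\omega_x)(\mu_{x-1}+\mu_x)^2 .
\]
All terms are finite because the state space is finite, and rearranging gives
\begin{equation}\label{E:rec}
\mu_x=\rho_x\mu_{x-1}+1+\rho_x,\qquad
v_x=\rho_xv_{x-1}+(\mu_x-1)(\mu_x+\mu_{x-1})\ \ge\ \rho_xv_{x-1}+\mu_x^2-1 .
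\end{equation}
By iteration,
\begin{equation}\label{E:refl}
\mu_x=1+2\sum_{i=1}^x\Pi_{i,x},\qquad v_x=\sum_{i=1}^x(\mu_i-1)(\mu_i+\mu_{i-1})\,\Pi_{i+1,x}.
\end{equation}
For the walk on $\Z$, the expectation and variance of $T_{x+1}$ under $P^x_\omega$ are $\bP$-a.s.\ given by the well-known series (cf.\ \cite{Z,G})
\begin{equation}\label{E:free}
\bar\mu_x=1+2\sum_{i=-\infty}^x\Pi_{i,x},\qquad
\bar v_x=\sum_{i=-\infty}^x(\bar\mu_i-1)(\bar\mu_i+\bar\mu_{i-1})\,\Pi_{i+1,x},
\end{equation}
which converge by Lemma~\ref{L:mom} below. Indeed, erasing the excursions to the left of $-k$ produces the walk reflected at $-k$, for which \eqref{E:refl} holds with sums starting at $-k+1$. As $k\to\infty$ the passage times increase to those of the walk on $\Z$, and monotone convergence applies to their first two moments and to the sums. Note that $\mu_x\le\bar\mu_x$ and $v_x\le\bar v_x$, and that $(\bar\mu_x)$ and $(\bar v_x)$ are stationary and ergodic under $\bP$.

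The reflected walk is reversible, with conductance $c_x:=1/\Pi_{1,x}$ on the edge $\{x,x+1\}$. Put $Z_n:=2\sum_{x=0}^{n-1}c_x$. Then $Z_n\pi_n(x)$ is the total conductance of the edges of $\{0,\dots,n\}$ at $x$, and \eqref{E:refl} gives
\begin{equation}\label{E:pi}
c_x\mu_x=Z_x+c_x=Z_n\,\pi_n([0,x])\qquad\text{for }0\le x<n .
\end{equation}

Finally, $T_n^Y$ is a sum of $T_n$ independent geometric holding times with expectation $2$ and variance $2$, which are independent of the path. Therefore
\begin{equation}\label{E:lazy}
E^z_{\omega^n}T^Y_n=2E^z_{\omega^n}T_n,\qquad \sigma_n^2:=\Var_{\omega^n}T_n^Y=4f_n^2+2m_n .
\end{equation}
The next lemma shows that from equilibrium the walk reaches $n$ in a time of order at most $\sigma_n$. A bound of this kind can also be read off from the spectral representation of $T^Y_n$ used in \cite{DLP,Co}, but the recursion \eqref{E:rec} is enough.

\begin{lem}\label{L:stat}
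For every $\omega$ and every $n\in\N$ we have $\sum_z\pi_n(z)E^z_{\omega^n}T_n^Y\le2\sigma_n$.
\end{lem}

\begin{proof}
Let $F_x:=\pi_n([0,x])$. The left-hand side equals $2\sum_{x<n}F_x\mu_x$. By \eqref{E:rec} we have $v_y+\mu_y\ge\rho_y(v_{y-1}+\mu_{y-1})+\mu_y^2$, and $v_0+\mu_0=\mu_0^2$. Iterating, and then using \eqref{E:pi} and $F_y\le1$, we get for $y<n$
\[
v_y+\mu_y\ \ge\ \sum_{x=0}^y\frac{c_x}{c_y}\,\mu_x^2\ =\ \sum_{x=0}^y\frac{F_x}{F_y}\,\mu_x\mu_y\ \ge\ F_y\mu_y\sum_{x=0}^yF_x\mu_x .
\]
Summing over $y<n$ yields $\big(\sum_{x<n}F_x\mu_x\big)^2\le2(f_n^2+m_n)\le\sigma_n^2$.
\end{proof}

\section{Environment: moments and a stopping argument}\label{S:env}

By Assumptions 1 and 2, $\rho_0$ is not a.s.\ constant. The strict form of Jensen's inequality gives
\begin{equation}\label{E:jensen}
\bE\rho_0^s<1\ \text{ for }0<s<\kappa,\qquad\quad \bE\rho_0^s\in(1,\infty]\ \text{ for }s>\kappa .
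\end{equation}
The first half of \eqref{E:jensen} leads to a standard moment bound. Let $R_x:=\sum_{y\ge x}\Pi_{x+1,y}=\sum_{y\ge x}c_x/c_y$.

\begin{lem}\label{L:mom}
For $0<s<\kappa$, the moments $\bE R_0^s$, $\bE\bar\mu_0^s$ and $\bE\bar v_0^{s/2}$ are finite.
\end{lem}

\begin{proof}
If $p>0$, $\xi_k\ge0$ and $\bE\xi_k^p$ decays geometrically in $k$, then $\bE(\sum_k\xi_k)^p<\infty$. This follows from subadditivity of $t\mapsto t^p$ if $p\le1$, and from Minkowski's inequality if $p\ge1$. With $p=s$ it applies to the series for $R_0$ and $\bar\mu_0$. With $p=s/2$ it then applies to
\[
\bar v_0\le\sum_{k\ge0}(\bar\mu_{-k}+\bar\mu_{-k-1})^2\,\Pi_{-k+1,0},
\]
because the two factors in each term are independent.
\end{proof}

The second half of \eqref{E:jensen} gives our main tool. For $u\ge1$ let
\[
N_u:=\inf\{x\ge0:\mu_x>u\}.
\]
Since $\mu_x$ is a function of $\rho_1,\dots,\rho_x$, this is a stopping time for the sequence $(\rho_x)_{x\ge1}$.

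\begin{lem}\label{L:key}
For every $s>\kappa$ there is $C_s<\infty$ such that for all $u\ge1$
\[
\bE N_u\ \le\ \bE\sum_{0\le x<N_u}\mu_x^s\ \le\ C_s\,u^s .
\]
\end{lem}

\begin{proof}
The first inequality holds because $\mu_x\ge1$. By \eqref{E:jensen} we can fix $K\ge1$ with $b:=\bE(\rho_0\wedge K)^s>1$. Let $\xi_x:=(\mu_x\wedge Ku)^s$. On the event $\{x<N_u\}$ we have $\xi_x=\mu_x^s$ and $Ku\ge K\mu_x$. As $\mu_{x+1}\ge\rho_{x+1}\mu_x$, it follows that on this event
\[
\xi_{x+1}-\xi_x\ \ge\ \big((\rho_{x+1}\wedge K)^s-1\big)\,\mu_x^s .
\]
The variable $\rho_{x+1}$ is independent of $\mu_x^s\mathbf{1}_{\{x<N_u\}}$. Taking expectations and summing over $x<k$, we obtain
\[
(b-1)\,\bE\sum_{0\le x<k\wedge N_u}\mu_x^s\ \le\ \bE\big[\xi_{k\wedge N_u}-\xi_0\big]\ \le\ (Ku)^s .
\]
Now let $k\to\infty$.
\end{proof}

We draw two consequences. The first concerns $M_n:=\max_{0\le x<n}\mu_x$.

\begin{lem}\label{L:max}
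$\bP$-a.s.\ we have $\liminf_{n\to\infty}\ln M_n/\ln n\ge1/\kappa$.
\end{lem}

\begin{proof}
Let $0<\beta<1/\kappa$ and choose $s>\kappa$ with $\beta s<1$. By Lemma~\ref{L:key} and Markov's inequality,
\[
\bP(M_n\le n^\beta)=\bP(N_{n^\beta}\ge n)\le C_s\,n^{\beta s-1}.
\]
This is summable along $n=2^k$. Since $M_n$ is non-decreasing, the Borel--Cantelli lemma shows that a.s.\ $M_n\ge(n/2)^\beta$ for all large $n$.
\end{proof}

The second provides, for $\kappa<1$, an edge to the left of the median of $\pi_n$ which accounts for a fixed fraction of $m_n$.

\begin{lem}\label{L:edge}
Let $\kappa<1$. For $\bP$-a.e.\ $\omega$ there are $L<\infty$ and integers $0\le x_j<n_j$, $j\in\N$, such that
\[
\mu_{x_j}\to\infty,\qquad \pi_{n_j}([0,x_j])\le\tfrac12,\qquad m_{n_j}\le L\mu_{x_j}.
\]
\end{lem}

\begin{proof}
Almost surely all $N_u$ are finite, and $Z_n\to\infty$ because $\sum_y1/c_y=R_0<\infty$. For $u\in\N$ put $x=N_u$, and let $n$ be the smallest integer with $Z_n\ge2c_x\mu_x$. By \eqref{E:pi}, $n>x$ and $\pi_n([0,x])\le\frac12$. Also by \eqref{E:pi}, we have $\mu_y\le Z_{n-1}/c_y$ for $y<n-1$, and $\mu_{n-1}=1+Z_{n-1}/c_{n-1}$. Since $Z_{n-1}<2c_x\mu_x$, summing over $x\le y<n$ gives $m_n\le m_x+1+2\mu_xR_x$. As $\mu_x>u$, we conclude that
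\[
\frac{m_n}{\mu_x}\ \le\ L_u:=\frac{m_{N_u}}{u}+1+2R_{N_u}.
\]
Lemma~\ref{L:key} with $s=1$ says that $\bE[m_{N_u}/u]\le C_1$. Since $N_u$ is a finite stopping time, $R_{N_u}$ has the same law as $R_0$. Together with Lemma~\ref{L:mom} this gives $\sup_u\bE L_u^{\kappa/2}<\infty$. By Fatou's lemma, $\liminf_{u\to\infty}L_u<\infty$ a.s. We take the pairs $(x,n)$ along a sequence $u_j\to\infty$ on which $L_u$ is bounded.
\end{proof}

\section{Hitting times: growth of the quenched expectation and variance}\label{S:hit}

\begin{proof}[Proof of Theorem~\ref{T:hit}]
Let $(\xi_x)$ be non-negative, stationary and ergodic with $\bE\xi_0^p<\infty$, where $p>0$, and put $q:=p\wedge1$. By subadditivity and the ergodic theorem, almost surely
\[
\sum_{x=0}^{n-1}\xi_x\ \le\ \Big(\sum_{x=0}^{n-1}\xi_x^q\Big)^{1/q}=O\big(n^{\max\{1/p,\,1\}}\big).
\]
For $0<s<\kappa$, Lemma~\ref{L:mom} lets us apply this to $E_\omega T_n=\sum_{x=0}^{n-1}\bar\mu_x$ with $p=s$, and to $\Var_\omega T_n=\sum_{x=0}^{n-1}\bar v_x$ with $p=s/2$. Letting $s\uparrow\kappa$ along a sequence gives both upper bounds.

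By \eqref{E:rec} we have $v_x\ge\mu_x^2-1\ge\rho_x$ for $x\ge1$. Hence
\begin{equation}\label{E:lower}
E_\omega T_n\ge m_n\ge\max\{M_n,\,n\},\qquad
\Var_\omega T_n\ge f_n^2\ge\max\Big\{M_n^2-1,\ \sum_{x=1}^{n-1}\rho_x\Big\}.
\end{equation}
Both lower bounds now follow from Lemma~\ref{L:max} and the law of large numbers.
\end{proof}

\begin{lem}\label{L:ball}
If $\kappa>1$, then $\bP$-a.s.\ $m_n/n\to\mathbb{E}T_1\in[1,\infty)$, $f_n=o(n)$ and $\sigma_n=O(f_n)$.
\end{lem}

\begin{proof}
By Lemma~\ref{L:mom} and the ergodic theorem, $E_\omega T_n/n\to\bE\bar\mu_0=\mathbb{E}T_1<\infty$. By \eqref{E:refl} and \eqref{E:free}, $\bar\mu_x-\mu_x=(\bar\mu_0-1)\Pi_{1,x}$, so $0\le E_\omega T_n-m_n\le\bar\mu_0R_0<\infty$. This proves the first claim. The second follows from $f_n^2\le\Var_\omega T_n$ and Theorem~\ref{T:hit}(b). Finally, \eqref{E:lower} gives $\liminf f_n^2/n>0$. Thus $m_n=O(f_n^2)$, and the third claim follows from \eqref{E:lazy}.
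\end{proof}

\section{Cutoff and mixing times}\label{S:cut}

We need three bounds on $d_n$, all obtained by familiar arguments. For (a) see \cite{DLP,GK}. The comparison with a stationary start behind (b) appears in \cite{BHP,Co}. Part (c) is the usual bottleneck bound on the spectral gap, see \cite{LPW}.

\begin{lem}\label{L:tv}
For every $\omega$, $n\in\N$ and $t\ge0$ we have
\begin{enumerate}
\item[\textnormal{(a)}] $d_n(t)\le P_{\omega^n}(T_n^Y>t)$, and in particular $d_n(8m_n)\le\frac14$;
\item[\textnormal{(b)}] $d_n(t)\ge P_{\omega^n}(T_n^Y>t+r)-2\sigma_n/r$ for all $r>0$;
\item[\textnormal{(c)}] $d_n(t)\ge\frac12(1-1/\mu_x)^t$ for all $0\le x<n$ with $\pi_n([0,x])\le\frac12$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to consider integer $t$.

(a) Run copies of the chain from all starting points, using at each step one common uniform variable $U\in(0,1)$. A copy at $x$ moves right if $U<\omega^n_x/2$, moves left if $U>(1+\omega^n_x)/2$, and stays otherwise. No two copies move in opposite directions at the same step, so their order is preserved. Once the copy started at $0$ has reached $n$, all copies agree, including one started from $\pi_n$. The coupling inequality gives the first claim. The second follows from Markov's inequality and \eqref{E:lazy}.

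(b) The function $h(z):=P^z_{\omega^n}(T_n^Y>r)$ takes values in $[0,1]$. By the Markov property at time $t$,
\[
P_{\omega^n}(T_n^Y>t+r)\ \le\ E_{\omega^n}h(Y^n_t)\ \le\ d_n(t)+\sum_z\pi_n(z)h(z).
\]
The last sum is at most $2\sigma_n/r$ by Markov's inequality and Lemma~\ref{L:stat}.

(c) Let $\lambda$ be the second largest eigenvalue of the reversible chain $Y^n$, and let $F:=\pi_n([0,x])$. The indicator of $[0,x]$ has Dirichlet form $\pi_n(x)\omega_x^n/2=c_x/(2Z_n)$ and variance $F(1-F)$. The variational formula for $\lambda$ and \eqref{E:pi} give
\[
1-\lambda\ \le\ \frac{c_x}{2Z_nF(1-F)}\ =\ \frac1{2\mu_x(1-F)}\ \le\ \frac1{\mu_x}.
\]
Choose an eigenfunction $g$ for $\lambda$ and a point $z$ with $g(z)=\max|g|=1$. Since $g$ has mean zero under $\pi_n$, we get $\lambda^t=E^z_{\omega^n}g(Y^n_t)\le2d_n(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cutoff}]
By Lemma~\ref{L:ball}, almost surely $f_n=o(m_n)$ and $\sigma_n=O(f_n)$. The time $T_n^Y$ has expectation $2m_n$ and variance $\sigma_n^2$. Fix $a>0$. Chebyshev's inequality and parts (a) and (b) of Lemma~\ref{L:tv}, with $r=a\sigma_n$, give for large $n$
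\[
d_n(2m_n+a\sigma_n)\le\frac1{a^2},\qquad d_n(2m_n-2a\sigma_n)\ge1-\frac1{a^2}-\frac2a .
\]
As $d_n$ is non-increasing and $\sigma_n=O(f_n)$, there is a cutoff with times $2m_n$ and window size $f_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nocutoff}]
Fix $\omega$ as in Lemma~\ref{L:edge}, and suppose that there is a cutoff with times $t_n$. Then $d_n(t_n/2)\to1$ and $d_n(2t_n)\to0$. Since $d_n(8m_n)\le\frac14$, the first limit forces $t_n\le16m_n$ for large $n$, and the second then gives $d_n(32m_n)\to0$. On the other hand, $\mu_{x_j}\to\infty$ implies $n_j\to\infty$, and by Lemma~\ref{L:tv}(c)
\[
d_{n_j}(32m_{n_j})\ \ge\ \frac12\Big(1-\frac1{\mu_{x_j}}\Big)^{32L\mu_{x_j}}\ \longrightarrow\ \frac12\exp(-32L)>0 .
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mix}]
(a) Let $k:=\lfloor n/2\rfloor$ and $s:=\kappa/2$. From \eqref{E:pi} and $Z_n\ge c_{n-1}$ we get $\pi_n([0,k])\le\mu_k\Pi_{k+1,n-1}$. The two factors are independent, so
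\[
\bE\big[\pi_n([0,k])^s\big]\ \le\ \bE\bar\mu_0^s\cdot(\bE\rho_0^s)^{n-1-k}.
\]
This is summable in $n$. Hence a.s.\ $\pi_n([0,k])\le\frac12$ for all large $n$. For such $n$, apply Lemma~\ref{L:tv}(c) at a site $x<k$ with $\mu_x=M_k$. It gives $d_n(t)\ge\frac12(1-t/M_k)>\frac14$ for all integers $0\le t<M_k/2$. Together with Lemma~\ref{L:tv}(a), we obtain
\[
\tfrac12M_{\lfloor n/2\rfloor}\ \le\ \tmix(n)\ \le\ 8m_n\ \le\ 8E_\omega T_n .
\]
For $\kappa\le1$ the claim follows from Lemma~\ref{L:max} and Theorem~\ref{T:hit}(a).

(b) By Theorem~\ref{T:cutoff}, a.s.\ $\tmix(n)=2m_n+O(f_n)$. Lemma~\ref{L:ball} now gives $\tmix(n)/n\to2\,\mathbb{E}T_1$.
\end{proof}

\begin{thebibliography}{BHP17}
\small

\bibitem[BHP17]{BHP} R.~Basu, J.~Hermon and Y.~Peres. Characterization of cutoff for reversible Markov chains. \emph{Ann. Probab.} 45 (2017), 1448--1487.

\bibitem[CS13]{CS1} G.-Y.~Chen and L.~Saloff-Coste. On the mixing time and spectral gap for birth and death chains. arXiv:1304.4346 (2013).

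\bibitem[CS15]{CS2} G.-Y.~Chen and L.~Saloff-Coste. Computing cutoff times of birth and death chains. arXiv:1502.00361 (2015).

\bibitem[Coq15]{Co} A.~Coquio. Optimal stopping time and halting set for total variation distance. arXiv:1503.09165 (2015).

\bibitem[DLP10]{DLP} J.~Ding, E.~Lubetzky and Y.~Peres. Total variation cutoff in birth-and-death chains. \emph{Probab. Theory Related Fields} 146 (2010), 61--85.

\bibitem[FGP10]{FGP} A.~Fribergh, N.~Gantert and S.~Popov. On slowdown and speedup of transient random walks in random environment. \emph{Probab. Theory Related Fields} 147 (2010), 43--88.

\bibitem[GK13]{GK} N.~Gantert and T.~Kochler. Cutoff and mixing time for transient random walks in random environments. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 10 (2013), 449--484. arXiv:1210.2177.

\bibitem[Gol07]{G} I.~Ya.~Goldsheid. Simple transient random walks in one-dimensional random environment: the central limit theorem. \emph{Probab. Theory Related Fields} 139 (2007), 41--64.

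\bibitem[LPW09]{LPW} D.~A.~Levin, Y.~Peres and E.~L.~Wilmer. \emph{Markov Chains and Mixing Times}. American Mathematical Society, 2009.

\bibitem[LY21]{LY} H.~Lacoin and S.~Yang. Mixing time for the asymmetric simple exclusion process in a random environment. arXiv:2102.02606 (2021).

\bibitem[PZ09]{PZ} J.~Peterson and O.~Zeitouni. Quenched limits for transient, zero speed one-dimensional random walk in random environment. \emph{Ann. Probab.} 37 (2009), 143--188.

\bibitem[Sol75]{So} F.~Solomon. Random walks in a random environment. \emph{Ann. Probab.} 3 (1975), 1--31.

\bibitem[Zei04]{Z} O.~Zeitouni. Random walks in random environment. In \emph{Lectures on Probability Theory and Statistics}, Lecture Notes in Math. 1837, Springer, 2004.

\end{thebibliography}

\noindent{\small\textbf{Note on Lemma~\ref{L:key}.} The sequence $(\mu_x-1)/2$ satisfies the same recursion as the Shiryaev--Roberts statistic in change-point detection, where optional stopping is a classical way to estimate first passage times. See M.~Pollak, Average run lengths of an optimal method of detecting a change in distribution, \emph{Ann. Statist.} 15 (1987), 749--779. That argument suggested the proof of Lemma~\ref{L:key}.}

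\end{document}
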